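\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Alternating surgeries on A'Campo's divide knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every crossing arc in an almost alternating diagram of the unknot lifts, in the double branched cover, to a divide knot in the sense of A'Campo, up to mirror image. Consequently every knot with infinitely many alternating surgeries is, up to mirror image, a divide knot and the closure of a positive braid. We also show that the $(1,1)$ L-space knots are exactly the knots presented by billiard segments. These results carry Yamada's divide presentations of Berge's knots beyond lens space surgeries.
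\end{abstract}

\section{Introduction}

A Dehn surgery on a knot in $S^3$ is {\it alternating} if it yields the double branched cover of an alternating link. Lens space surgeries are the first examples, and all known ones lie on Berge's knots \cite{Bg}, which form twelve types. Yamada \cite{Y1} proved that the knots of Types III--VI are, up to mirror image, divide knots presented by L-shaped curves. In \cite{Y2} he treated the sporadic types and asked whether every knot with a lens space surgery is a divide knot. He reports in \cite{Y3} that separate arguments cover all twelve types. These arguments start from explicit parametrizations of the knots.

We study two classes of knots that are defined by structural conditions.
\begin{enumerate}
\item[(1)] {\it Knots from almost alternating diagrams.}
A diagram is almost alternating if changing one crossing, the {\it dealternator}, makes it alternating. Let $D$ be such a diagram of the unknot $U$, and let $c$ be any crossing. The {\it crossing arc} of $c$ joins the two strands vertically. Its preimage in the double cover branched along $U$ is a knot $K(D,c)\subset S^3$. The knots obtained from dealternators form the class $\mathcal D$ of \cite{Mc2,DMV}. Each has an interval of alternating surgeries. Conversely, every knot with infinitely many alternating surgeries lies in $\mathcal D$ \cite[Theorem 1.2]{BKM}.
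\item[(2)] {\it $(1,1)$ L-space knots.}
These are the knots that are one-bridge with respect to the Heegaard torus and have an L-space surgery. They include all $1$-bridge braids \cite{GLV}, and hence Berge's Types I--VI.
\end{enumerate}

A {\it divide} is a generic proper immersion $P$ of finitely many arcs in a disk. It {\it presents} a link $L(P)\subset S^3$, see Section~\ref{sec:div}.

\begin{defn}
A divide in a square is {\it ordered Morse} if its ends lie on the vertical sides and the horizontal coordinate is a Morse function on it, with all local minima near the left side and all local maxima near the right side.

A {\it billiard segment} is a trajectory of irrational slope in a square that runs from a vertical side to a horizontal side, after any number of reflections, and misses the corners. We make it a divide in a larger disk by rounding the reflections and prolonging the two ends outwards.
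\end{defn}

Our main results are the following.

\begin{thm}\label{thm:A}
Let $D$ be an almost alternating diagram of the unknot. Up to mirror image, every knot $K(D,c)$ is presented by an ordered Morse divide. If $D$ is reduced, the same holds for the link $\bigcup_c K(D,c)$.
\end{thm}

\begin{thm}\label{thm:B}
A nontrivial knot is a $(1,1)$ L-space knot if and only if, up to mirror image, it is presented by a billiard segment.
\end{thm}

Theorem~\ref{thm:B} contains the statement that the knots of Types III--VI are divide knots. The link of an ordered Morse divide is the closure of a positive braid, by Couture--Perron \cite{CP}. So Theorem~\ref{thm:A} has the following consequence.

\begin{cor}\label{cor:C}
Up to mirror image, the following knots are divide knots and closures of positive braids:
\begin{enumerate}
\item[(a)] every knot with infinitely many alternating surgeries;
\item[(b)] all $393$ knots in the SnapPy census that have an alternating surgery.
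\end{enumerate}
\end{cor}

One alternating surgery does not suffice in general. Divide knots are strongly invertible, while Baker--Luecke \cite{BL} found asymmetric knots with alternating surgeries. We do not obtain L-shaped curves or an area formula for these larger classes, and Yamada's question remains open outside Berge's list.

The proof of Theorem~\ref{thm:A} is an induction based on Tsukamoto's theorem \cite{Ts}, which Donald--McCoy--Vafaee \cite{DMV} also used to study $\mathcal D$. The main difficulty is that a flype changes the crossing arcs. We therefore prove a stronger statement about arcs on Conway spheres. Theorem~\ref{thm:B} is deduced from Nie's description of $(1,1)$ L-space knots \cite{N}. Billiard divides for torus knots appear in \cite{CP,GHY}, and the cabling of divides used in Lemma~\ref{lem:cable} is modelled on \cite{A2}.

Section~\ref{sec:diag} reviews the diagrams. Section~\ref{sec:div} treats divides and proves Theorem~\ref{thm:B}. Section~\ref{sec:con} sets up the construction of the curves, and Section~\ref{sec:proof} proves Theorem~\ref{thm:A}. Corollary~\ref{cor:C} is proved in Section~\ref{sec:obs}.

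\section{Almost alternating diagrams of the unknot}\label{sec:diag}

Let $D$ be an almost alternating diagram of $U$ with dealternator $e$. We call the other crossings {\it ordinary}, and we call the edges of the diagram {\it segments}. Colour the regions so that, at an ordinary crossing, the overstrand sweeps the white regions when turned counterclockwise. On leaving an ordinary overcrossing, one then has black on the right.

Let $G$ be the plane graph whose vertices are the white regions and whose edges are the crossings. Its faces are the black regions and its corners are the segments. Write $e=uw$. If $\kappa$ counts spanning trees, then
\[
\delta(G)=\kappa(G\setminus e)-\kappa(G/e)
\]
is the determinant of the Goeritz matrix, so it equals $\pm1$. Taking the mirror image replaces $G$ by its dual and changes the sign. {\it We assume $\delta(G)=1$.}

Every block of $G$ that misses $e$ has just one spanning tree, so it is a nugatory crossing. Such crossings can be removed by Reidemeister I moves. From now on $D$ is reduced, so $G$ is $2$-connected.

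A {\it piece} is a part of $G\setminus e$ cut off by a circle that meets $G$ in exactly two vertices, called its {\it poles}. Single edges and $G\setminus e$ itself are pieces.

\begin{lem}[Tsukamoto]\label{lem:Ts}
One of the following holds.
\begin{enumerate}
\item[(i)] $G$ consists of $e$, an edge $f$ parallel to $e$, and a path from $u$ to $w$.
\item[(ii)] No edge is parallel to $e$, and there are edges $f,g,h$ such that $\{e,f,h\}$ is a cycle and $\{e,f,g\}$ is a minimal edge cut.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is parallel to $e$, then $1=\delta(G)=\kappa(G\setminus\{e,f\})$, which gives (i). If $e$ lay in a two-edge cut, then $\delta(G)\le0$. In the remaining case $D$ has no trivial clasp. By \cite[Theorem 4]{Ts}, a reduced almost alternating diagram of the unknot without a trivial clasp has a flyped tongue; see also \cite{Mc1}. In terms of $G$, this is (ii).
\end{proof}

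In case (ii), write $f=ua$ and $h=aw$, exchanging $u$ and $w$ if necessary. The side of the cut that contains $u$ is either the vertex $u$ or a piece $N$ in series with $g$. The side of the triangle $efh$ away from $g$ is either empty or contains a piece $N'$ parallel to $h$.

Flype $g$ across $N$ and $h$ across $N'$. In the resulting diagram $D_1$, with graph $G_1$, the vertex $u$ has degree three and $efh$ bounds a face. Write $g=ub$. After turning $D_1$ over if necessary, the four crossings lie in a box containing three strands
\begin{equation}\label{eq:box}
A=\{(0,Y,2)\},\qquad B=\{(X,0,0)\},\qquad C=\{(X,X^2-1,1)\}.
\end{equation}
The third coordinate $Z$ is the height. Seen from above, $e=(0,0)$, $f=(0,-1)$, $g=(-1,0)$ and $h=(1,0)$. The regions are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $X<-1$ & $-1<X<0$ & $0<X<1$ & $X>1$\\ \hline
north of $B$ and $C$ & black & black & $w$ & $w$\\
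between $B$ and $C$ & $b$ & $u$ & black & black\\
south of $B$ and $C$ & black & black & $a$ & $a$
\end{tabular}
\end{center}

Now move $C$ by $(0,2,0)$ inside the box. This is the {\it untongue move}. The new diagram $D'$ has a dealternator $e'=bw$, where $A$ crosses $C$, and an ordinary crossing $f'=ba$, where $A$ crosses $B$.

Let $G'$ be its graph. Eliminating $u$, whose weighted degree is $1$, from the Goeritz matrix gives $\delta(G')=1$. So $e'$ is not a bridge. It is not a loop, because $g$ is not parallel to $e$. An end block of $G'$ containing neither $e'$ nor $f'$ would be a block of $G_1$.

Hence either $G'$ is $2$-connected, or $f'$ is a kink and is the only other block. A kink occurs when $a$ has degree two in $G_1$, or when $a=b$. Let $D_0$ be $D'$ with this kink removed, if there is one. Then $D_0$ is reduced, has $\delta=1$, and has fewer crossings than $D$.

\section{Billiard curves and A'Campo's divide knots}\label{sec:div}

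\subsection{Divide knots}

For a divide $P$ in the unit disk $Q$, A'Campo \cite{A1} defines
\[
L(P)=\{(x,v)\mid x\in P,\ v\in T_xP,\ |x|^2+|v|^2=1\}\subset S^3 .
\]
The quotient by $v\mapsto-v$ is again $S^3$. The branch set is an unknot with exterior $V=Q\times{\bf R}P^1$, and its meridians are the circles over the points of $\partial Q$. The link $L(P)$ covers the {\it lift} $\{(x,T_xP)\}\subset V$ of $P$, prolonged radially to the branch set.

\subsection{Proof of Theorem~\ref{thm:B}}

Put $z=x+iv\in{\bf C}^2$, and identify the Heegaard torus $\Sigma=\{|z_1|=|z_2|\}$ with ${\bf R}^2/2\pi{\bf Z}^2$. By \cite[Theorem 1]{N}, a knot $K$ is a $(1,1)$ L-space knot if and only if it is isotopic to $\rho\cup\tau_0\cup\tau_1$. Here $\rho$ is a geodesic arc in $\Sigma$, and $\tau_0,\tau_1$ are arcs in standard meridian disks of the two solid tori.

After a small perturbation, neither $\tau_i$ is a point and $\rho$ has irrational slope. Let $o$ be the common end of $\tau_0$ and $\tau_1$. Then $\rho=o+d$ for a linear path $d=(d_1,d_2):[0,1]\to{\bf R}^2\setminus2\pi{\bf Z}^2$ with $d_1(0),d_2(1)\in2\pi{\bf Z}$. Up to mirror image, the derivatives $d_1'$ and $d_2'$ are positive.

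Thicken $\Sigma$ to $\Sigma\times[0,1]$, so that $K$ meets level $r$ in the points $o$ and $o+d(r)$. Translate level $r$ by $-o-d(r)/2$, and extend over the solid tori by rotations. The two strands become $\pm d(r)/2$. They project to disjoint embedded arcs in $\Sigma$, because the slope is irrational and
\[
d(r)+d(r')=2d\bigl((r+r')/2\bigr)\notin4\pi{\bf Z}^2 .
\]
Thus $K$ is the union of the two geodesics $\pm d/2$ and two arcs in meridian disks.

Both geodesics lie over the curve $x=(\cos(d_1/2),\cos(d_2/2))/\sqrt2$. In the coordinates $\arccos(\sqrt2x_i)$, this is a billiard segment in the square $|x_i|\le1/\sqrt2$. Its velocity is parallel to $(d_1'v_1,d_2'v_2)$. So the linear map $v\mapsto(d_1'v_1,d_2'v_2)$, rescaled to preserve $|v|$, carries the geodesics to the tangent vectors of the curve.

The arc in the meridian disk with $z_1$ real can be taken to be the chord on which $x_2$ is constant. It lies over a straight path from a vertical side of the square to $\partial Q$. Nothing else lies over this path, so we can rotate $v$ along it until the chord becomes the set of tangent vectors of a prolongation of the curve. The other end is treated in the same way. Hence the billiard segment presents $K$. Every step is reversible, which proves the converse. \qed

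\subsection{Three operations on divides}

From now on $Q$ is a square with rounded corners. Let $\theta$ be the angle of a line, and orient $V$ by $dx_1\wedge d\theta\wedge dx_2$. Put $\lambda_0=\{(x,T_x\partial Q)\}\subset\partial V$. With this orientation, a curve in $\partial V$ along which $\theta$ increases as $x$ moves counterclockwise winds {\it left-handedly} about the branch set.

\begin{defn}
Let $E$ be the exterior of an unknot $U$, with $\partial E$ foliated by meridians, and let $\lambda$ be a longitude transverse to them. A {\it system} is a finite set of disjoint proper arcs in $E$ whose ends lie off $\lambda$ and on distinct meridians. Each arc carries a band whose short sides lie in $\partial E$ and are transverse to the meridians. Systems, together with $\lambda$, are considered up to isotopy.

A {\it realization} is an orientation-preserving homeomorphism $E\to V$ that takes meridians to meridians, $\lambda$ to $\lambda_0$, and the arcs to the lift of an ordered Morse divide. The {\it twist} $t(\alpha)$ of an arc is then the number of right-handed half twists in its band, relative to the band formed by the lifts of parallel curves.
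\end{defn}

Suppose that a band is swept out by the lifts of a family of curves, with normal variation $\varphi$. The vector $(\varphi,\varphi')$ always crosses the axis $\varphi=0$ in the right-handed sense. Hence
\begin{equation}\label{eq:zeros}
t=\#\{\text{zeros of }\varphi\}.
\end{equation}

In the next three lemmas we start from a realized system. The twists of the arcs that are not replaced stay the same.

\begin{lem}[Joining]\label{lem:join}
Suppose that distinct arcs $\alpha,\beta$ have ends that are consecutive along $U$. Join these ends by a path in $\partial E$ that is transverse to the meridians and crosses $\lambda$ once, winding left-handedly. Replace $\alpha$ and $\beta$ by the resulting arc, with the band formed by their bands and a collar of the path. The new system is realizable, and the new arc has twist $t(\alpha)+t(\beta)$.
\end{lem}

\begin{proof}
Join the two curves by a U-turn that follows $\partial Q$. Its tangent line turns through $\pi$ relative to the normal of $\partial Q$, left-handedly, so its lift is the given path. The lifts of parallel U-turns sweep out the collar, so the twists add. A curve that follows $\partial Q$ needs minima of $x_1$ only on the left and maxima only on the right. Hence the divide stays ordered Morse.
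\end{proof}

\begin{lem}[Passing]\label{lem:pass}
Orient $U$, and give $\partial E\setminus\lambda$ an angular coordinate that increases in the left-handed sense. Let two consecutive ends pass each other without meeting $\lambda$, so that the overtaking end has the larger angle. The new system is realizable, with the same twists.
\end{lem}

\begin{proof}
Prolong the two curves into a collar of $\partial Q$ so that they cross once. The curve that advances faster in the counterclockwise direction has the larger $\theta$. As before, the divide stays ordered Morse.
\end{proof}

A neighbourhood of an arc $\alpha$ and the two meridians through its ends has a four-holed sphere as its frontier. Regard this sphere as a flat pillowcase with holes at the corners, such that $\lambda$ meets each hole in the direction of the meridian of $\alpha$. Give that direction slope $\infty$, and give slope $m$ to the edges of a band of twist $m$ along $\alpha$.

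\begin{lem}[Cabling]\label{lem:cable}
On each of finitely many parallel copies of this sphere, choose a straight arc of finite slope $p/q\ge0$ between two holes, with its band transverse to the sphere. Replace $\alpha$ by these arcs. The new system is realizable. Each new arc has $t\ge0$, and $t\ge1$ if its slope is positive.
\end{lem}

\begin{proof}
Take a coordinate $\xi\in[0,1]$ along the curve of $\alpha$ and a coordinate $\eta$ across it. Nearby lifts have coordinates $(\xi,\eta,\eta')$. Fix a thin rectangle $R=[\epsilon,1-\epsilon]\times[-r,r]$, and put $\omega=\pi p/(q(1-2\epsilon))$.

The curves $\eta=r\cos(\omega\xi+\psi)$ in $R$ lift to the cylinder $\eta^2+(\eta'/\omega)^2=r^2$. (If $p=0$, use any $\omega>0$ to define the cylinder.) Over each short side of $R$, join $(\eta,\eta')$ to $(\eta,-\eta')$ by the arc of the fibre that passes through the direction of that side. Over the four corners these arcs are whole fibres, and we prolong them to $\partial V$ by annuli. The result is our four-holed sphere, with flat coordinates given by $\xi$ and the phase.

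A straight arc of slope $p/q$ is the lift of a curve that starts at a corner of $R$, follows these sinusoids, and is reflected at the short sides until it reaches another corner. Round the reflections and prolong the ends. The spheres for the different arcs are disjoint and nested, provided that $\epsilon$ increases, and $r$ increases rapidly, from each one to the next. If the rectangles are thin, the divide is ordered Morse after a generic perturbation.

Increasing $r$ and $\epsilon$ together sweeps out a band transverse to the sphere. So $t\ge0$ by \eqref{eq:zeros}. The normal variation has a zero near each turn of the curve and near each point where it crosses $\eta=0$. At least one of these occurs if $p>0$.
\end{proof}

\section{Construction of the curves}\label{sec:con}

\subsection{The longitude}

Let $D$ be reduced, with $\delta(G)=1$. A {\it bipolar orientation} of $G\setminus e$ is an acyclic orientation whose only source is $u$ and whose only sink is $w$. We use two standard facts \cite{FOR}. Each face at $e$ is bounded by $e$ and a directed path. In each piece, all edges at one pole are outgoing and all edges at the other pole are incoming.

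A segment that does not end at $e$ is a corner between two oriented edges. Call it {\it through} if one of these edges enters the vertex and the other leaves it. Otherwise call it {\it turning}.

Define $\lambda$ by the following normal field along $U$. It points up at overcrossings and down at undercrossings, and it stays vertical along the four segments at $e$. At the middle of every other segment it makes a half turn. This half turn passes through the black side on a through segment, and through the white side on a turning segment.

The two checkerboard surfaces meet $\partial E$ in a black and a white longitude. Our colouring convention gives the following.
\begin{itemize}
\item[($\Lambda$)] The black longitude crosses $\lambda$ once on each through segment, winding left-handedly, and nowhere else. The white longitude crosses $\lambda$ once on each turning segment, winding right-handedly, and nowhere else.
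\end{itemize}
Either sentence determines $\lambda$ up to isotopy.

Each crossing arc lies in both surfaces, so it has a black band and a white band. At an ordinary crossing, the black band has one more right-handed half twist than the white band. At $e$ it has one fewer.

\subsection{Admissible systems}

The circle of a piece gives a Conway sphere, which meets $E$ in a four-holed sphere. We place it so that $\lambda$ is vertical at the holes. The checkerboard surfaces meet it in two {\it black arcs} and two {\it white arcs}. These cut it into an upper and a lower square, and so make it a flat pillowcase.

At the four holes, $\lambda$ points alternately up and down. The diagonals that end in the sectors containing $\lambda$ have a common slope, which we call {\it positive}. The black and white slopes divide the circle of slopes into two closed intervals. A straight arc between two holes is {\it admissible} if its slope lies in the interval that misses the positive slope.

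\begin{defn}
Take a finite family of pieces, any two of which are nested or edge-disjoint. Repetitions are allowed. Choose disjoint spheres for them. An {\it admissible system} consists of one admissible arc on each sphere, with its band transverse to the sphere. It is {\it good} if it has a realization in which $t\ge0$ for the white arcs and $t\ge1$ for all other arcs.
\end{defn}

The spheres {\it around} a crossing $c$ are those of the piece $\{c\}$ if $c\ne e$, and those of $G\setminus e$ if $c=e$. We will prove the following.

\begin{prop}\label{prop:main}
There is a bipolar orientation for which every admissible system is good.
\end{prop}

We say that $\mathcal S$ {\it follows from} $\mathcal S'$ if goodness of $\mathcal S'$ implies goodness of $\mathcal S$. For example, a system follows from any larger one.

\subsection{Three reductions}

\begin{lem}\label{lem:one}
An admissible system follows from the one in which all arcs around a crossing $c$ are replaced by a single black arc. If $c\neq e$, a single white arc may be used instead.
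\end{lem}

\begin{proof}
The single arc is isotopic to the crossing arc with its black or white band. So in a good realization these two bands have twists $m$ and $m+1$ in some order, where $m\ge0$ and the black twist is at least $1$. The meridian of the crossing arc has the positive slope. In the notation of Lemma~\ref{lem:cable}, the admissible slopes therefore form the interval $[m,m+1]$, and only the white slope can be $0$. Apply that lemma.
\end{proof}

\begin{lem}\label{lem:face}
Suppose that an edge $c$ and a directed path $\pi$ bound a face. Suppose that $c$ lies in no piece of the system other than $\{c\}$. Then the system follows from one in which the arcs around $c$ are replaced by black arcs on pieces along $\pi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:one}, we may assume that there is a single black arc $\alpha$ around $c$, and we set its sphere aside. Add the single edges of $\pi$ to the family. The maximal pieces that contain edges of $\pi$ divide $\pi$ into consecutive subpaths. On a new outermost sphere for each of them, take the black arc in the given face.

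Consecutive arcs are separated by through segments. By ($\Lambda$) and Lemma~\ref{lem:join}, we can join them into one arc with $t\ge1$. This arc is isotopic to $\alpha$ across the face. The isotopy avoids $\lambda$, because the two segments of the face at $c$ are turning or end at $e$.
\end{proof}

\begin{lem}\label{lem:flype}
Let $r\ne e$ be an edge in series with an adjacent piece $N$, which may degenerate to a vertex. Suppose that each piece of $\mathcal S$ either lies in $N$, or has no edge in $N\cup r$, or is a series composition of $M^-$, $r$, $M^+$ with $M^-\subset N$. Here $M^\pm$ may be vertices. Suppose also that $N$ has an edge, or that $r$ lies in a piece of $\mathcal S$ other than $\{r\}$.

Let $D^*$ be obtained by flyping $r$ across $N$. Then $\mathcal S$ follows from an admissible system of $D^*$ whose pieces are those of $\mathcal S$ with $r$ removed, together with pieces inside $N$.

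The same holds with ``parallel'' in place of ``series''.
\end{lem}

Here $D^*$ carries the induced bipolar orientation. In the parallel case, the flype exchanges the poles of $N$, so the edges of $N$ are reversed.

\begin{proof}
Add $N\cup r$ or $M^-\cup r$ to the family if necessary, so that the smallest piece $M_0\ne\{r\}$ containing $r$ has $r$ at one end. By Lemma~\ref{lem:one}, we may assume that there is a single white arc around $r$. Slide it across the white region at that end, onto a new innermost sphere of $M_0$. Now there is no sphere around $r$.

Arrange the series along an axis, with the spheres of the pieces containing $r$ rotationally symmetric about it. The flype rotates $N$ through $\pi$ about this axis. It slides the half twist $r$ along the white surface to a position outside all the spheres. It takes the white surface to the white surface, and turning segments to turning segments. So it preserves $\lambda$, by ($\Lambda$).

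The spheres inside $N$ are rotated rigidly, and those away from $N\cup r$ are fixed. The sphere of a piece $M\ni r$ becomes that of $M/r$, changed by a half twist. The white slope is preserved, and the old black slope becomes a diagonal.

This diagonal is not the positive one. The handedness of the half twist does not depend on the position of $r$, so we may check this with $r$ at an end of $M$. The black arc ending on the overstrand of $r$ is then dragged into the upper square of $M/r$. It ends at a hole where the strand has just left an undercrossing, and there $\lambda$ points down.

Thus the new admissible interval contains the old one, with the same white end. Admissible arcs stay admissible, their ends stay on the same side of $\lambda$, and non-white arcs stay non-white.

In the parallel case, exchange the colours and exchange through and turning segments. Then the black slope is preserved and the old white slope becomes a diagonal. Again no non-white arc becomes white.
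\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on the number of crossings, following the two cases of Lemma~\ref{lem:Ts}. Given the orientation and an admissible system, Lemma~\ref{lem:face} with $c=e$ lets us assume that there are no spheres around $e$.

\medskip\noindent
{\bf Case (i).}
The bipolar orientation is unique. By Lemma~\ref{lem:face} with $c=f$, we may assume that all pieces are subpaths of the path. Add the whole path to the family. Apply Lemma~\ref{lem:flype} repeatedly to the first edge of the largest piece, with $N$ a vertex, until that piece is a single edge. By Lemma~\ref{lem:one}, one white arc $\alpha$ remains.

Cancel $e$ and $f$ by a Reidemeister II move, along which $\lambda$ is vertical. The white surface becomes a disk, which contains $\alpha$ and its band. By ($\Lambda$), the boundary of this disk crosses $\lambda$ once on each side of $\alpha$, right-handedly.

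The disk $Q\times\{\text{horizontal line}\}\subset V$ and the lift of the horizontal midline of $Q$ have the same description, after a small isotopy of $\lambda_0$. Cutting along these disks leaves balls, so the two configurations are homeomorphic. Hence $\alpha$ is realized with $t=0$.

\medskip\noindent
{\bf Case (ii).}
Let $D_1$, $D'$ and $D_0$ be as in Section~\ref{sec:diag}. By induction, choose an orientation for $D_0$, with source $b$ and sink $w$. Extend it to $G_1$ by directing $f$ from $u$ to $a$, $g$ from $u$ to $b$, and $h$ from $a$ to $w$. This orientation is bipolar. Carry it back to $G$ through the two flypes.

\medskip\noindent
{\it Step 1: Passing from $D$ to $D_1$.}
Consider a piece that contains $f$ and is neither $\{f\}$ nor $G\setminus e$. One of its poles is $u$. If the other pole is $a$, then it is $f$ in parallel with a piece.

Otherwise it contains $h$, and its other pole is $w$. Then $f$ is its only edge at $u$, since otherwise it would contain $N\cup g$ and be all of $G\setminus e$. So it is $f$ in series with a piece. Pieces of these two kinds cannot be nested. Thus Lemma~\ref{lem:flype}, applied to $f$ and a vertex, removes $f$ from all larger pieces.

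A piece that contains $g$ but not $f$ is cut in two by $g$, so it is a series composition as in Lemma~\ref{lem:flype}. A piece that contains neither $f$ nor $g$ lies in $N$ or has no edge in $N$. Dually, the corresponding statements hold for $h$ and $N'$, with parallel compositions.

Applying Lemma~\ref{lem:flype} to $g$ and to $h$, where needed, we reach an admissible system of $D_1$ in which none of $f,g,h$ lies in a larger piece. We enlarge it so that it has arcs around all three. By Lemma~\ref{lem:one}, we may assume that the arcs around $f$ and $g$ are just their crossing arcs, with their white bands.

\medskip\noindent
{\it Step 2: Removing $g$.}
We work in the box \eqref{eq:box}. From west to east, the four segments of $C$ are through, turning, through and turning. By the table of regions, each half turn of $\lambda$ on $C$ passes through the direction $+Y$. So we may take $\lambda=+Y$ along $C$ in the box. Along $B$, for $|X|\le1$, $\lambda$ points down.

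Let $\Pi_X$ be the straight arc from $(X,0,0)\in B$ to $(X,X^2-1,1)\in C$. These arcs form a strip $\Pi$, which avoids $\lambda$ for $|X|\le1$. At $X=-1$ the strip gives the crossing arc of $g$ with its white band. At $X=1$ it gives the crossing arc of $h$ with its black band.

So the arc of $g$ is obtained from an outermost black arc around $h$ by sliding it westwards along $\Pi$. The only end that it passes is the end of the arc of $f$ on $C$.

Orient $C$ by increasing $X$. Left-handed rotation from $\lambda$ visits the directions $+Y,-Z,-Y,+Z$ in this order. The strip leaves $C$ downwards, while the arc of $f$ leaves it upwards. Hence the overtaking end, which is that of $f$, has the larger angle. By Lemma~\ref{lem:pass}, we may replace the arc of $g$ by a black arc around $h$.

\medskip\noindent
{\it Step 3: Removing $h$.}
If $a$ has degree greater than two in $G_1$, then the face east of $h$ is bounded by $h$ and a directed path. This path is part of the boundary of a face at $e'$ in $D_0$. Lemma~\ref{lem:face} removes the arcs around $h$.

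If $a$ has degree two, use Lemma~\ref{lem:one} to leave one white arc around $h$. Both segments at $a$ are through, so this arc slides across the region $a$ to a white arc around $f$ without meeting $\lambda$. Apply Lemma~\ref{lem:one} to $f$ again.

\medskip\noindent
{\it Step 4: Passing from $D_1$ to $D_0$.}
The only arc left in the box is the crossing arc of $f$ with its white band. The untongue move turns it into the crossing arc of $e'$ with its black band. The other pieces are unchanged. So we obtain an admissible system of $D_0$, provided that the two longitudes agree. We compare them as far as the first crossings outside the box.

On $C$, the field of $D_1$ only passes between the vertical directions and $+Y$, and it points down at both ends and at $f$. So it is isotopic to the constant downward field, which is the field of $D_0$.

Suppose that $f'$ is not a kink. On $A$ the two fields agree. On $B$ in $D_1$, the western segment is through and the eastern one is turning, so both half turns pass through $-Y$. On $B$ in $D'$, the western segment is turning and the eastern one is through, so both half turns pass through $+Y$. No arc ends on $B$ between the half turns. Hence both fields are isotopic to the constant upward field.

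Suppose that $f'$ is a kink. Then the southern end of $A$ is joined to an end of $B$. Follow this strand from $f$.
\begin{itemize}
\item If $a$ has degree two, the joining segment is through. The field points successively up, right, down, left and up, so it makes one right-handed full twist. The kink has writhe $-1$.
\item If $a=b$, the joining segment is turning. The field points successively up, left, down, right and up, so it makes one left-handed full twist. The kink has writhe $+1$.
\end{itemize}
In either case, removing the kink leaves the constant upward field. This is the field of $D_0$, since the resulting segment ends at $e'$.

By induction, the system of $D_0$ is good. In particular the black band of $e'$ has $t\ge1$, so the white band of $f$ has $t\ge 0$, as required. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $D$ is reduced. After taking the mirror image if necessary, $\delta(G)=1$. Apply Proposition~\ref{prop:main} to the system with one black arc around each crossing. It gives a homeomorphism $E\to V$ that preserves meridians and takes the crossing arcs to the lift of an ordered Morse divide $P$. Passing to the double branched covers identifies $\bigcup_cK(D,c)$ with $L(P)$, up to mirror image. Each component of $P$ presents the corresponding knot.

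For general $D$, a nugatory crossing $c$ gives the unknot. If $c$ is not nugatory, then removing the nugatory crossings does not change $K(D,c)$.
\end{proof}

\section{Further observations}\label{sec:obs}

\subsection{Proof of Corollary~\ref{cor:C}}

Part (a) follows from Theorem~\ref{thm:A}, \cite{CP} and \cite[Theorem 1.2]{BKM}.

For (b), Baker--Kegel--McCoy \cite{BKM} show that $381$ of the $393$ knots lie in $\mathcal D$. Each of the other twelve arises as follows. A flat band, crossing exactly one segment, is attached to an alternating diagram. The result is an almost alternating diagram $D'$ of the unknot, and the knot is the lift of the cocore of the band.

The two sides of the band cross that segment at consecutive crossings, one of which must be the dealternator. So $D'$ looks locally like the result of the untongue move, with the strip $\Pi$ as the band. Reversing the move turns the cocore into the crossing arc of $h$. Thus the knot is $K(D_1,h)$, and Theorem~\ref{thm:A} applies. \qed

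\medskip
For nine of these twelve knots, the only alternating surgery is a hyperbolic manifold \cite{BKM}. They are therefore divide knots that lie outside $\mathcal D$ and have no lens space surgery.

\subsection{Remaining cases}

By \cite[Theorem 1.2]{BKM}, a knot with a non-integral alternating surgery has the Alexander polynomial of a knot in $\mathcal D$, and hence that of a divide knot. It is conjectured there that such a knot lies in $\mathcal D$. If so, Theorem~\ref{thm:A} applies to it. For integral surgeries, the examples of \cite{BL} show that a symmetry hypothesis is needed.

\begin{quest}
Is every strongly invertible knot with an alternating surgery a divide knot, up to mirror image?
\end{quest}

\end{document}
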